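\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\newcommand{\SK}{S\!K}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Kinf}{K^{\mathrm{inf}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

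\title[Quillen--Lichtenbaum for Iwasawa algebras]{On the Quillen--Lichtenbaum conjecture for Iwasawa algebras and wildly ramified skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 19D50, 11R23, 16H10}
\keywords{Iwasawa algebra, algebraic $K$-theory, reduced Whitehead group, topological cyclic homology}

\begin{document}

\begin{abstract}
Let $p$ be odd, and let $\G$ be an extension of $\ZZ_p^d$ by a finite group, $d\ge1$. We show that the mod $p^\nu$ algebraic $K$-theory of $\Lambda(\G)[1/p]$ agrees with its \'etale $K$-theory in all degrees $n\ge d$, whatever the Schur indices of the Wedderburn components. For continuous $K$-theory, we prove the same for every compact $p$-adic Lie group of positive dimension without $p$-torsion. The method also applies to wildly ramified skew fields with imperfect residue field, and yields new cases of Suslin's conjecture on $\SK_1$.
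\end{abstract}

\maketitle

\section*{Introduction}
Fix an odd prime $p$, a finite extension $F/\QQ_p$, and a compact $p$-adic Lie group $\G$ of dimension $d\ge1$. Write $\Lambda(\G)=\OO_F[[\G]]$ for the Iwasawa algebra. Suppose for the moment that the centre of $\G$ is open, as is the case for $\G=H\rtimes\ZZ_p^d$ with $H$ finite. Then the total ring of quotients $\Q(\G)$ is a product of matrix rings over skew fields $D_\chi$, each finite dimensional over its centre. Following work of Lau and Nickel, Forr\'as \cite{For24,For26a} has identified the $D_\chi$ for $d=1$ as rings of quotients of skew power series rings; for higher dimensions see \cite{For26b}.

These algebras enter arithmetic through their $K$-theory. For instance, the uniqueness assertion in the equivariant main conjecture is the statement that $K_1(\Q(\G))$ is detected on the centre \cite{RW26}. The purpose of this paper is to describe the $K$-groups in terms of the centre in all but the lowest degrees.

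The natural form of such a description is the Quillen--Lichtenbaum conjecture. For a ring $A$, it concerns the localisation map
\[\rho_n\colon K_n(A;\ZZ/p^\nu)\longrightarrow \pi_n\big(L_{K(1)}K(A)/p^\nu\big).\]
The rings $\Lambda(\G)[1/p]$ and $\Q(\G)$ are Azumaya algebras over their centres $\mathfrak z(A)$. For them, the target of $\rho_n$ is periodic \'etale $K$-theory: by \cite[Theorem~7.14]{CM21} there is a spectral sequence
\begin{equation}\label{eq:descent}\tag{$*$}
H^s_{\text{\'et}}\big(\mathfrak z(A),\ZZ/p^\nu(t)\big)\Longrightarrow\pi_{2t-s}\big(L_{K(1)}K(A)/p^\nu\big).
\end{equation}

If $A$ is a field of characteristic zero and $p$-cohomological dimension $c$, then by the norm residue theorem $\rho_n$ is bijective for $n\ge c-1$ and injective for $n=c-2$, see \cite{RO06}. For a skew field one can pass to the Severi--Brauer variety, but the range then worsens by the dimension of that variety, and the Schur indices of the $D_\chi$ are unbounded. Whether this loss is real is not known in general. For $c=3$, its absence would imply the $p$-part of Suslin's conjecture \cite{Sus91} that $\SK_1$ vanishes in cohomological dimension three (Lemma~\ref{lem:SK1}).

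Sharper results are available for special skew fields. Kahn and Levine \cite{KL10} treat algebras of squarefree index. Skew fields over local fields were dealt with by Suslin and Yufryakov \cite{SY86} and by Hesselholt, Larsen and Lindenstrauss \cite{HLL20}. Very recently, Matsukawa \cite{Mts26} studied global fields, and $K_2$ over local fields of dimension two and three.

Our main result gives a range which does not depend on the Schur indices.

\begin{theorem*}
Let $\G$ be a compact $p$-adic Lie group of dimension $d\ge1$, and let $\nu\ge1$.
\begin{enumerate}
\item[(i)] If $\G$ has open centre and $A=\Lambda(\G)[1/p]$, then $\rho_n$ is bijective for $n\ge d$ and injective for $n=d-1$.
\item[(ii)] If $\G=H\rtimes\ZZ_p$ with $H$ finite and $A=\Q(\G)$, then $\rho_n$ is bijective for $n\ge2$ and injective for $n=1$.
\item[(iii)] If $\G$ has no element of order $p$, then the conclusion of \textup{(i)} holds for the continuous $K$-theory of $\Lambda(\G)[1/p]$, with no condition on the centre.
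\end{enumerate}
\end{theorem*}

Continuous $K$-theory is defined in \S\ref{sec:cont}. Part (iii) applies, for example, to all open subgroups of $\GL_2(\ZZ_p)$ when $p\ge5$. Parts (i) and (ii) come from a general result on $p$-adic orders (Theorem~\ref{thm:orders}). That result also gives the range expected from the commutative case for \emph{every} skew field over a complete discretely valued field of mixed characteristic with separably closed residue field of finite $p$-rank (Corollary~\ref{cor:skew}). From this we deduce Suslin's conjecture for a class of fields with wildly ramified algebras of unbounded index (Corollary~\ref{cor:Suslin}).

We should say what is not proved. Suslin's conjecture remains open for general fields. We do not treat $p=2$, nor $\Q(\G)$ for $d\ge2$, and in (iii) we do not compare continuous with algebraic $K$-theory.

The proof uses trace methods. The logarithmic term of \S\ref{sec:THH} is a version of the one introduced by Hesselholt and Madsen \cite{HM03}; see also \cite{RSS15}, and \cite{HLL20} for the use of gradings in a noncommutative setting. For commutative rings, comparison theorems of the present kind are in \cite{HM03,GH06,BM23}. The strategy of deriving them from the Segal conjecture is taken from Mathew \cite{Mat21} and from Hahn and Wilson \cite{HW22}, who also check that conjecture on an associated graded ring. What gives the precise range here is the argument of \S\ref{sec:periodicity}: allowing poles of higher order along $p$ does not change topological cyclic homology modulo $(p,v_1)$ in high degrees, and yet it kills every class.

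In \S\ref{sec:prelim} we construct suitable orders in the Wedderburn components. Section~\ref{sec:THH} attaches a filtered cyclotomic spectrum to such an order, and \S\ref{sec:periodicity} proves periodicity for its topological cyclic homology. Section~\ref{sec:continuity} provides the passage to $K$-theory. The results above are proved in \S\ref{sec:proofs}.

\subsection*{Notation and conventions}
A spectrum is \emph{$m$-truncated} if its homotopy groups vanish in degrees $>m$. This property is preserved by limits, extensions and filtered colimits. The circle group is $\TT$, and group actions on spectra are Borel actions. We put $V=\mathbb S/(p,v_1)$; its cells have dimensions $0,1,2p-1,2p$.

For a spectrum $Y$, let $\Phi(Y)$ be the fibre of $Y/p\to L_{K(1)}Y/p=(Y/p)[v_1^{-1}]$. The functor $\Phi$ is exact and preserves filtered colimits. If $Y/p$ is bounded above, then $\Phi(Y)=Y/p$. Since $\Sigma\Phi(Y)$ is a colimit of extensions of the spectra $\Sigma^{-j(2p-2)}Y\otimes V$ with $j\ge1$, we have the implication
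\begin{equation}\label{eq:V}\tag{$**$}
Y\otimes V\text{ is $(m+2p-1)$-truncated}\quad\Longrightarrow\quad\Phi(Y)\text{ is $m$-truncated}.
\end{equation}
If $\Phi(K(A))$ is $m$-truncated, then $\rho_n$ is bijective for $n\ge m+2$ and injective for $n=m+1$, for every $\nu$.

The symbol $K$ denotes connective $K$-theory, and $\Kinf$ is the fibre of the cyclotomic trace $K\to\TC$. By McCarthy's theorem, $\Kinf/p$ does not change under nilpotent extensions. Filtrations are decreasing and indexed by $\ZZ$.

\section{Algebraic preliminaries}\label{sec:prelim}

\begin{definition}\label{def:pair}
Let $C$ be a $p$-torsion-free, $p$-adically complete regular local ring, and let $R$ be a $C$-algebra which is finite free as a module. Let $\Pi\in R$ satisfy $\Pi R=R\Pi$ and $\Pi^eR=pR$ for some $e\ge1$. Filter $B=R[1/p]$ by $B^i=\Pi^iR$. We call $(R,\Pi)$ a \emph{regular pair of dimension $d$} if the following hold.
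\begin{enumerate}
\item[(a)] $R/\Pi R$ is a matrix ring over a commutative complete regular local ring whose residue field is finite or separably closed.
\item[(b)] For some finite field $\FF$, there is an idempotent $\epsilon$ of degree zero in $\gr B\otimes_{\FF_p}\FF$ which generates the unit two-sided ideal and satisfies
\[\epsilon(\gr B\otimes_{\FF_p}\FF)\epsilon\simeq k[t^{\pm1}].\]
Here $t$ is central of positive degree, and $k$ is a commutative regular noetherian ring in degree zero, finite over $k^p$, with $\Omega^1_k$ of rank $d$.
\end{enumerate}
\end{definition}

In this situation $R$ is noetherian, and $\Pi$ is a normal non-zero-divisor in its Jacobson radical. By (a), the ring $R$ has finite global dimension. Quillen's localisation and d\'evissage theorems therefore give a cofibre sequence
\begin{equation}\label{eq:loc}
K(R/\Pi R)\to K(R)\to K(B).
\end{equation}

\begin{proposition}\label{prop:structure}
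Let $\G$ have open centre and dimension $d$. Then $\Lambda(\G)[1/p]$ is a finite product of matrix rings over rings $R[1/p]$, where $(R,\Pi)$ is a regular pair of dimension $d$.
\end{proposition}

\begin{proof}
By Schur's theorem, the commutator subgroup of $\G$ is finite. Hence the torsion elements form a finite normal subgroup $H$, and $\G/H\simeq\ZZ_p^d$. Choose an open central subgroup $Z\simeq\ZZ_p^d$, and let $C=\ZZ_p[[Z]]$.

The group $\G$ permutes the primitive central idempotents $\eta$ of $F[H]$. The factor of $\Lambda(\G)[1/p]$ belonging to the orbit of $\eta$ is a matrix ring over $\Lambda(\G_\eta)[1/p]\eta$, where $\G_\eta\supseteq HZ$ is the stabiliser. So we may assume that $\G$ fixes $\eta$. Let $f$ be a primitive idempotent of $F[H]\eta$, and put
\[D=fF[H]f,\qquad B=f\Lambda(\G)[1/p]f.\]
Then $D$ is a skew field, and $\Lambda(\G)[1/p]\eta$ is a matrix ring over $B$.

For $g\in\G$, the idempotent $gfg^{-1}$ is conjugate to $f$ in $F[H]\eta$. Hence $fF[H]gf=Du_g$ for a unit $u_g$ of $B$ normalising $D$; compare \cite[\S5]{For24}. We obtain
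\[B=\bigoplus_{g\in\G/HZ}(D\otimes_{\ZZ_p}C)\,u_g.\]
The group $N=\bigcup_gD^\times u_g$ is an extension of $\G/H$ by $D^\times$, and $D^\times\times Z$ is a normal subgroup of finite index. Let $v\colon D^\times\times Z\to\QQ$ be trivial on $Z$ and equal to the valuation with $v(p)=1$ on $D^\times$. As $v$ is invariant under conjugation by $N$, the transfer shows that it extends to a homomorphism $v\colon N\to\QQ$. The image is $\frac1e\ZZ$ for some $e$.

Let $R$ be the $C$-span of $\{x\in N:v(x)\ge0\}$, and choose $\Pi\in N$ with $v(\Pi)=1/e$. Then $R=\bigoplus_g(\mathfrak a_g\otimes C)u_g$ for certain fractional ideals $\mathfrak a_g$ of $\OO_D$, so $R$ is finite free over $C$. Both $\Pi^iR$ and $R\Pi^i$ equal the $C$-span of $\{x\in N: v(x)\ge i/e\}$. In particular $\Pi^eR=pR$.

Let $\FF_q$ be the residue field of $D$, and let $\overline N=N/(1+\mathfrak m_D)$. The kernel of $v$ on $\overline N$ is an extension of an open subgroup of $\G/H$ by $\FF_q^\times$. It contains $Z$ with finite index, so it is profinite. A Sylow pro-$p$ subgroup $U$ of it is a complement to $\FF_q^\times$, contains $Z$, and is isomorphic to $\ZZ_p^d$. All such subgroups are conjugate under $\FF_q^\times$. After multiplying $\Pi$ by a unit of $\OO_D$, we may therefore assume that it normalises $U$. It then centralises $U$, because $\G/H$ is abelian. Consequently $\gr B$ is the skew group ring
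\[\gr B=\FF_q[[U]][\Pi^{\pm1}]\]
for an action $\psi\colon U\times\langle\Pi\rangle\to\operatorname{Gal}(\FF_q/\FF_p)$.

Write $\ker\psi=U'\times\langle t\rangle$, where $U'=U\cap\ker\psi\simeq\ZZ_p^d$ and $t$ has positive degree. The ring $R/\Pi R$ is a cyclic Azumaya algebra over $(\FF_q)^U[[U']]$. The latter is complete local with finite residue field, so this algebra splits, which gives (a). The image of $\psi$ permutes the primitive idempotents of $\FF_q\otimes_{\FF_p}\FF_q$ freely. Let $\epsilon$ be the sum of one idempotent from each orbit. Then (b) holds with $\FF=\FF_q$ and with $k$ a finite product of copies of $\FF_q[[U']]$.
\end{proof}

\begin{lemma}\label{lem:division}
Let $L$ be a complete discretely valued field of characteristic zero with residue field $\ell$ of characteristic $p$. Let $D$ be a finite dimensional skew field over $L$, with uniformiser $\Pi$. If $\ell$ is finite, then $(\OO_D,\Pi)$ is a regular pair of dimension $0$. If $\ell$ is separably closed and $(\ell:\ell^p)=p^d$, then it is a regular pair of dimension $d$.
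\end{lemma}

\begin{proof}
Take $C=\OO_L$. In the first case, $\gr D$ is a skew Laurent polynomial ring over a finite field, and the end of the previous proof applies with $U=1$. In the second case, finite extensions of $\ell$ have trivial Brauer group. So the residue skew field $\overline D$ is a finite purely inseparable field extension of $\ell$. Conjugation by $\Pi$ fixes $\ell$, and hence $\overline D$. Thus $\gr D=\overline D[\Pi^{\pm1}]$ is commutative.
\end{proof}

\section{Filtered topological Hochschild homology}\label{sec:THH}

\subsection{Filtered cyclotomic spectra}
By a \emph{filtered cyclotomic spectrum} we mean a filtered $\TT$-spectrum $X^*$, with each $X^i$ bounded below, together with an equivariant map of filtered spectra
\[\varphi\colon X^i\to(X^{pi})^{tC_p}.\]
In particular, $X^0$ is a $p$-cyclotomic spectrum in the sense of \cite{NS18}.

For a filtered ring $A^*$, the cyclic bar construction in filtered spectra gives such an object $\THH(A^*)$, see \cite[Appendix~A]{AMMN22}. Its associated graded is $\THH(\gr A)$, compatibly with $\varphi$. The same construction, with its Frobenius, applies to categories enriched in filtered spectra. It is Morita invariant, and it takes localisation sequences of categories linear over filtered spectra to cofibre sequences, because it is a trace \cite[\S3]{HSS17}.

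\begin{proposition}\label{prop:log}
Let $\Pi$ be a non-zero-divisor in a ring $R$ with $\Pi R=R\Pi$. Put $\overline R=R/\Pi R$, and filter $B=R[\Pi^{-1}]$ by $B^i=\Pi^iR$. Then there is a natural cofibre sequence of cyclotomic spectra
\[\THH(\overline R)\to\THH(R)\to\THH(B^*)^0,\]
in which the first map is induced by restriction of scalars.
\end{proposition}

\begin{proof}
Put $R^i=\Pi^{\max(i,0)}R$. Let $\overline R^i$ be $\overline R$ for $i\le0$ and zero for $i>0$. Left multiplication by $\Pi$ gives an exact sequence of filtered right $R^*$-modules
\begin{equation}\label{eq:res}
0\to R^{*-1}\xrightarrow{\ \Pi\ }R^*\to\overline R^*\to0.
\end{equation}
Moreover, $B^*$ is obtained from $R^*$ by inverting the normal element $\Pi\in R^1$. The kernel of this localisation is generated by the shifts of the perfect module $\overline R^*$. If $\mathcal E^*$ denotes the derived filtered endomorphism ring of that module, we get a cofibre sequence
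\[\THH(\mathcal E^*)\to\THH(R^*)\to\THH(B^*).\]

By \eqref{eq:res}, the spectrum $\mathcal E^j$ is the fibre of a map $\overline R^j\to\overline R^{j+1}$. So $\mathcal E^j=0$ for $j>0$, and the ring map $\overline R^*\to\mathcal E^*$ is an equivalence in filtration degrees $\ge0$. If two filtered spectra vanish in filtration degrees $>a$ and $>b$, respectively, then their tensor product vanishes in filtration degrees $>a+b$. It follows that $\THH(\overline R^*)^0\to\THH(\mathcal E^*)^0$ is an equivalence.

Finally, $\gr R^*$ and $\gr\overline R^*$ vanish in negative degrees. Forgetting filtrations therefore identifies $\THH(\overline R^*)^0\to\THH(R^*)^0$ with the map $\THH(\overline R)\to\THH(R)$ of the statement.
\end{proof}

\subsection{The Segal condition}

\begin{definition}
A filtered cyclotomic spectrum $X^*$ satisfies $(S_m)$ if
\begin{enumerate}
\item[(1)] $(\gr^jX)^{tC_p}=0$ whenever $p\nmid j$, and
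\item[(2)] the fibre $\DD^j$ of $\varphi\colon\gr^jX\to(\gr^{pj}X)^{tC_p}$ is $m$-truncated for every $j$.
\end{enumerate}
\end{definition}

For an $\FF_p$-algebra $k$, let $\DD(k)$ be the fibre of $\varphi\colon\THH(k)\to\THH(k)^{tC_p}$. We have
\begin{equation}\label{eq:Laurent}
\THH(k[t^{\pm1}])=\bigoplus_{a\in\ZZ}\THH(k)\otimes(S^1_a)_+,
\end{equation}
where $S^1_a$ is a circle on which $\TT$ acts through its $a$th power. If $p\nmid a$, then $C_p$ acts freely on $S_a^1$, so the Tate construction of the $a$th summand vanishes. The Frobenius from the $a$th summand to the Tate construction of the $pa$th summand is the tensor product of the Frobenius of $\THH(k)$ with an equivalence of circles. Its fibre is therefore $\DD(k)\otimes S^1_+$.

\begin{lemma}\label{lem:Segal}
If $(R,\Pi)$ is a regular pair of dimension $d$, then $\THH(B^*)$ satisfies $(S_{d-2})$.
\end{lemma}

\begin{proof}
The condition depends only on $\gr B$. Tensoring this ring with $\FF$ tensors its $\THH$ with the spherical Witt vectors of $\FF$. These form a finite sum of $p$-complete spheres, with trivial action and invertible Frobenius. So the condition is unaffected. By Definition~\ref{def:pair}(b) and Morita invariance, we may replace $\gr B$ by $k[t^{\pm1}]$.

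The Segal conjecture for regular $F$-finite rings \cite[\S5]{Mat22} says that $\DD(k)$ is $(d-3)$-truncated if $\Omega^1_k$ has rank $d$. The $a$th summand of \eqref{eq:Laurent} lies in degree $a\deg t$, so (1) holds, and so does (2) when $\deg t$ divides $j$. For the remaining $j$, the source of $\varphi$ is zero. So is the target, since $pj=a\deg t$ forces $p\nmid a$.
\end{proof}

\section{Periodicity}\label{sec:periodicity}

Fix $e\ge1$. Filter $\ZZ[1/p]$ by the subgroups $p^{\lceil i/e\rceil}\ZZ$, and let $E^*$ be its filtered $\THH$. This is a commutative algebra in filtered $\TT$-spectra. If $\Pi^eR=pR$, then $\THH(B^*)$ is an $E^*$-module.

\subsection{Vanishing of the transition maps}
We use the following computations of B\"okstedt and B\"okstedt--Madsen \cite{BM94}; see also \cite[\S4]{AR02}. One has $\pi_*\THH(\FF_p)=\FF_p[u]$ with $|u|=2$, and $\pi_*(\THH(\ZZ)/p)=\FF_p[\mu]\{1,\lambda\}$ with $|\mu|=2p$ and $|\lambda|=2p-1$. Up to units, $\mu$ maps to $u^p$ in $\pi_{2p}(\THH(\FF_p)/p)$, and $v_1$ is detected by $\mu$ in the column $H^2(B\TT,-)$ of the homotopy fixed point spectral sequence for $\THH(\ZZ)/p$.

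\begin{lemma}\label{lem:null}
There is an $N>0$ such that for every $E^*$-module $X^*$ in filtered $\TT$-spectra and every $i$, the map $X^i\otimes V\to X^{i-N}\otimes V$ is $\TT$-equivariantly null.
\end{lemma}

\begin{proof}
The map in question factors as
\[X^i\otimes V\to X^i\otimes E^0\otimes V\to X^i\otimes E^{-N}\otimes V\to X^{i-N}\otimes V.\]
It is thus enough to make $E^0\otimes V\to E^{-N}\otimes V$ null.

Write $T=\THH(\ZZ)$. Forgetting the action, $T$ is a $\ZZ$-algebra, so the $T$-linear self-map $v_1$ of $T/p$ is null. In view of the cofibre sequence $\TT_+\to S^0\to S^{\mathbb C}$, it has an equivariant $T$-linear factorisation
\[v_1\colon\Sigma^{2p-2}T/p\longrightarrow\Sigma^{2p-2}S^{\mathbb C}\otimes T/p\xrightarrow{\ \tilde\mu\ }T/p.\]
On the bottom cell, the underlying map of $\tilde\mu$ is the class detecting $v_1$. Since $\pi_{2p+1}(T/p)=0$, this underlying map is multiplication by a unit times $\mu$. Let $W$ be the cofibre of $\tilde\mu$, and put $W^i=E^i\otimes_TW$. We obtain equivariant cofibre sequences, compatible as $i$ varies:
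\begin{equation}\label{eq:oct}
\Sigma^{2p-1}\TT_+\otimes E^i/p\longrightarrow E^i\otimes V\longrightarrow W^i.
\end{equation}

The element $p$, placed in filtration degree $e$, is a unit of the filtered ring $\ZZ[1/p]$. Hence, as a map of underlying $T$-modules,
\begin{equation}\label{eq:p}
E^{i+e}\to E^i\quad\text{is $p$ times an equivalence.}
\end{equation}
The associated graded of $\ZZ[1/p]$ is $\FF_p[t^{\pm1}]$ with $\deg t=e$. From \eqref{eq:p} and \eqref{eq:Laurent} we get
\[E^i/p\simeq E^i/E^{i+e}\simeq\THH(\FF_p)\otimes S^1_+\]
as $T$-modules. Therefore $W^i/p\simeq\THH(\FF_p)/(p,u^p)\otimes S^1_+$ has homotopy only in degrees $0,\dots,2p$. The homotopy groups of $W^i$ are killed by $p^2$, so they too lie in these degrees.

By \eqref{eq:p}, the map $W^i\to W^{i-2e}$ is zero on homotopy groups. Induction along the Postnikov filtration in $\TT$-spectra shows that a composite of $2p+1$ such maps is equivariantly null. On the left hand term of \eqref{eq:oct}, the transition map of length $e$ is equivariantly null. Indeed, this term is induced from its underlying spectrum, and $p$ is null on $\mathbb S/p$. The lemma follows with $N=2e(2p+1)+e$.
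\end{proof}

\subsection{The periodicity theorem}

\begin{theorem}\label{thm:periodicity}
Let $X^*$ be a filtered cyclotomic spectrum satisfying $(S_m)$, whose underlying filtered $\TT$-spectrum is an $E^*$-module. Then $\Phi(\TC(X^0))$ is $m$-truncated.
\end{theorem}

\begin{proof}
Put
\[A^i=(X^i\otimes V)^{h\TT},\qquad P^i=\big((X^i\otimes V)^{tC_p}\big)^{h\TT}.\]
There are filtered maps $\varphi\colon A^i\to P^{pi}$ and $\mathrm{can}\colon A^i\to P^i$. If $i\le0$, then $pi\le i$, so we may compose $\mathrm{can}$ with the transition map to get $c\colon A^i\to P^{pi}$. For $i\le0$, let $Y^i$ be the fibre of
\[\varphi-c\colon A^i\to P^{pi}.\]
These spectra form a sequence $Y^0\to Y^{-1}\to\cdots$, and $Y^0=\TC(X^0)\otimes V$ by \cite{NS18}.

We first determine the cofibre of $Y^i\to Y^{i-1}$. On cofibres, $c$ induces the composite
\[A^{i-1}/A^i\to P^{i-1}/P^i\to P^{p(i-1)}/P^{pi}.\]
This composite is null. For $i=0$, the middle term vanishes by part (1) of $(S_m)$. For $i<0$ we have $pi\le i-1$, so the second map factors through $P^{i-1}/P^{i-1}=0$.

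Part (1) also identifies $P^{p(i-1)}/P^{pi}$ with $\gr^{p(i-1)}P$. Therefore
\[Y^{i-1}/Y^i\simeq(\DD^{i-1}\otimes V)^{h\TT},\]
which is $(m+2p)$-truncated by part (2). It follows that the fibre of $Y^0\to Y^{i}$ is $(m+2p-1)$-truncated for every $i\le0$.

Now let $N$ be as in Lemma~\ref{lem:null}, and let $y\in\pi_nY^0$. The image of $y$ in $\pi_nA^{-N}$ is zero. So its image in $\pi_nY^{-N}$ comes from $\pi_{n+1}P^{-pN}$, and this group maps to zero in $\pi_{n+1}P^{-2pN}$. Thus $y$ dies in $\pi_nY^{-2N}$. By the previous paragraph, $y=0$ if $n>m+2p-1$. We conclude by \eqref{eq:V}.
\end{proof}

\section{Continuity}\label{sec:continuity}

Let $C$ be as in Definition~\ref{def:pair}. Let $R$ be a $C$-algebra, finite free as a module, such that $B=R[1/p]$ has finite global dimension. The rigidity theorem of \cite{CMM21} is for commutative rings, so it does not apply to $R$. We use instead the method of Suslin \cite{Sus84} and Panin \cite{Pan86}, as was done in \cite{SY86} for local skew fields and in \cite{GH06} for commutative rings. It needs Gabber's rigidity argument \cite{Gab92} with coefficients in $B$. Unmarked tensor products in this section are over $C'=C[1/p]$.

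\begin{lemma}\label{lem:Gabber}
Let $(S,J)$ be the henselisation of $C'[x_1,\dots,x_s]$ along $(x_1,\dots,x_s)$. Then $K(B)/p\to K(B\otimes S)/p$ is an equivalence.
\end{lemma}

\begin{proof}
The map is split injective. Every class on the right is defined on an affine \'etale neighbourhood of the zero section. This neighbourhood has two $S$-points which agree modulo $J$, the tautological one and the zero section, and we must show that they induce the same map. We change one coordinate at a time, lifting points by the henselian property. This reduces us to the following claim: if $Y$ is affine and \'etale over $\mathbb A^1_S$, and $y_0,y_1\in Y(S)$ agree modulo $J$, then $y_0^*=y_1^*$ on $K_*(B\otimes\OO(Y);\ZZ/p)$.

Embed $Y$ as an open subscheme $j\colon Y\to\overline Y$ of a finite $\mathbb P^1_S$-scheme, with complement $\partial$. The sections are Cartier divisors on $\overline Y$ disjoint from $\partial$. They define $\mathcal L=\OO(y_0-y_1)\in\Pic(\overline Y,\partial)$. Kummer theory embeds $\Pic(\overline Y,\partial)/p^r$ into $H^2_{\text{\'et}}(\overline Y,j_!\mu_{p^r})$. By proper base change for henselian pairs \cite{Gab94}, the latter group does not change upon reduction modulo $J$, where $\mathcal L$ becomes trivial. So for every $r$ we can write $\mathcal L=\mathcal M^{p^r}$.

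The class $\mathcal M-1\in KH_0(\overline Y,\partial)$ in relative homotopy $K$-theory is Zariski locally zero. Its $(\dim\overline Y+1)$st power therefore vanishes. Taking $r$ large, we find that $\mathcal L-1$ is divisible by $p$. Hence so is
\[[\OO_{y_1}]-[\OO_{y_0}]=\OO(-y_0)(1-\mathcal L)\in KH_0(\overline Y,\partial).\]

On smooth $S$-schemes, $K(B\otimes-)/p$ is represented by a module over the motivic spectrum $KGL$. Let $f$ be the structure map of $Y$. Purity, Bott periodicity and \cite{Cis13} identify the group of maps of $KGL$-modules $KGL\to f_\sharp KGL\simeq f_!KGL$ with $KH_0(\overline Y,\partial)$. The map induced by a section $y$ corresponds to $[\OO_y]$. Thus $y_1^*-y_0^*$ is $p$ times a homomorphism between groups killed by $p$.
\end{proof}

\begin{proposition}\label{prop:continuity}
The map $\Kinf(R)/p\to\Kinf(R/pR)/p$ is an equivalence.
\end{proposition}

\begin{proof}
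Homology is taken with coefficients in $\FF_p$. Let $\Gamma_n(m)$ be the kernel of the surjection $\GL_n(R)\to\GL_n(R/p^m)$. We claim that for all $i$ and $n$ there is an $n'\ge n$ with the following property: for every $m$ there is an $m'\ge m$ such that
\begin{equation}\label{eq:congruence}
\widetilde H_j(\Gamma_n(m'))\to\widetilde H_j(\Gamma_{n'}(m))\quad\text{is zero for all }j\le i.
\end{equation}

Let $\mathbf G$ be the unit group scheme of $M_n(B)$ over $C'$; it is open in an affine space. Let $(S_j,J_j)$ be the henselisation of $\mathbf G^j$ along the unit section. By Lemma~\ref{lem:Gabber}, the map $\GL(B\otimes S_j)\to\GL(B)$ is an isomorphism on homology. Since $p$ is invertible, this implies that its kernel $\GL(B\otimes J_j)$ is acyclic \cite[\S1]{Sus84}.

The tautological $j$-tuple is a $j$-chain $w_j$ in the bar complex of $\GL(B\otimes J_j)$. The face maps $d_a\colon\mathbf G^j\to\mathbf G^{j-1}$ induce maps $d_a^*\colon S_{j-1}\to S_j$. Starting from $c_0=0$, acyclicity lets us choose $(j+1)$-chains $c_j$ inductively with
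\[\partial c_j=w_j-\sum_{a=0}^j(-1)^ad_a^*c_{j-1}.\]
The chains $c_1,\dots,c_i$ involve finitely many matrices, all of some size $n'$. The ring of germs of convergent power series $\varinjlim_mC\langle x/p^m\rangle[1/p]$ is henselian along $(x)$, so it receives a unique map from $S_j$ extending the coordinates. The matrices in $c_j$ thus define functions $\Gamma_n(m')^j\to\Gamma_{n'}(m)$ for large $m'$, compatibly with the face maps. Evaluating the $c_j$ gives a chain null-homotopy, which proves \eqref{eq:congruence}.

The groups $H_a\big(\GL_n(R/p^m),\widetilde H_b(\Gamma_n(m))\big)$ form the $E^2$-page of a spectral sequence converging to the relative homology $H_{a+b+1}\big(\GL_n(R/p^m),\GL_n(R)\big)$. A composite of $i$ maps as in \eqref{eq:congruence} therefore kills relative homology in degrees $\le i+1$. All rings involved are semilocal, so homological stability holds in a range independent of $m$. Starting with $n$ in that range, we see that $H_j(\GL(R))\to\{H_j(\GL(R/p^m))\}_m$ is a pro-isomorphism for every $j$.

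By the Hurewicz theorem for towers of infinite loop spaces \cite{Pan86,GH06}, the same is true for the mod $p$ homotopy groups of the plus constructions. As $K_0(R)=K_0(R/p^m)$, we get $K(R)/p\simeq\varprojlim K(R/p^m)/p$. The analogous statement for $\TC/p$ holds for every $p$-torsion-free ring, see \cite{GH06} or \cite[\S5]{CMM21}. Hence $\Kinf(R)/p\simeq\varprojlim\Kinf(R/p^m)/p$, and this tower is constant.
\end{proof}

\section{The comparison theorems}\label{sec:proofs}

\subsection{Regular pairs}

\begin{theorem}\label{thm:orders}
Let $(R,\Pi)$ be a regular pair of dimension $d$, and let $B=R[1/p]$. Then $\Phi(K(B))$ is $\max(d-2,-1)$-truncated.
\end{theorem}

\begin{proof}
Let $X^*=\THH(B^*)$ and $\overline R=R/\Pi R$. By \eqref{eq:loc} and Proposition~\ref{prop:log}, the cyclotomic trace induces a map $K(B)\to\TC(X^0)$. Its fibre $M$ is the cofibre of a map $\Kinf(\overline R)\to\Kinf(R)$.

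Proposition~\ref{prop:continuity} and nil-invariance give $\Kinf(R)/p\simeq\Kinf(\overline R)/p$. On commutative henselian local rings, $\Kinf/p$ depends only on the residue field \cite[Theorem~A]{CMM21}. For a separably closed field of characteristic $p$ it vanishes \cite[\S6]{CMM21}, and for a finite field it is concentrated in degree $-2$. By Definition~\ref{def:pair}(a), the spectrum $\Phi(M)=M/p$ is therefore $(-1)$-truncated.

On the other hand, $\Phi(\TC(X^0))$ is $(d-2)$-truncated by Lemma~\ref{lem:Segal} and Theorem~\ref{thm:periodicity}.
\end{proof}

\begin{corollary}\label{cor:skew}
Let $L$ be a complete discretely valued field of characteristic zero. Suppose that its residue field $\ell$ is separably closed of characteristic $p$, with $(\ell:\ell^p)=p^d$ and $d\ge1$. Let $A$ be a central simple algebra over an algebraic extension $L'$ of $L$. Then $\Phi(K(A))$ is $(d-2)$-truncated. In particular, $\rho_n$ is bijective for $n\ge d$ and injective for $n=d-1$.
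\end{corollary}

\begin{proof}
The algebra $A$ is a filtered colimit of central simple algebras over finite extensions of $L$. Apply Morita invariance, Lemma~\ref{lem:division} and Theorem~\ref{thm:orders} to each of them.
\end{proof}

The field $L$ has $p$-cohomological dimension $d+1$, so this is the range known for $L$ itself.

\subsection{Proof of parts (i) and (ii) of the main theorem}
Part (i) follows from Proposition~\ref{prop:structure} and Theorem~\ref{thm:orders}.

For (ii), take $C=\ZZ_p[[Z]]$ as in Proposition~\ref{prop:structure}. Then $C[1/p]$ is a Dedekind domain whose residue fields at maximal ideals are finite over $\QQ_p$. By localisation and d\'evissage, the fibre of $K(\Lambda(\G)[1/p])\to K(\Q(\G))$ is a direct sum of spectra $K(D)$. Here $D$ runs through the endomorphism rings of the simple $C$-torsion modules, which are skew fields of finite dimension over $\QQ_p$. Each $\Phi(K(D))$ is $(-1)$-truncated by Lemma~\ref{lem:division} and Theorem~\ref{thm:orders}, and so is $\Phi(K(\Lambda(\G)[1/p]))$ by the proof of (i). Hence $\Phi(K(\Q(\G)))$ is $0$-truncated. \qed

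\subsection{Proof of part (iii) of the main theorem}\label{sec:cont}
Let $\pi$ be a uniformiser of $F$ and $\kappa$ its residue field. Let $U$ run through a cofinal descending sequence of open normal subgroups of $\G$, and put $\Omega=\kappa[[\G]]$ and $\Omega_U=\kappa[\G/U]$. In analogy with \eqref{eq:loc}, the \emph{continuous $K$-theory} of $\Lambda(\G)[1/p]$ is the cofibre of the map
\[\varprojlim_UK(\Omega_U)\longrightarrow\varprojlim_UK(\OO_F[\G/U])\]
given by restriction of scalars. Assume that $\G$ has no element of order $p$. By theorems of Lazard, Serre and Brumer, $\Omega$ is then noetherian of global dimension $d$.

\begin{lemma}\label{lem:proSegal}
The spectrum $\varprojlim_U\DD(\Omega_U)$ is $(d-3)$-truncated.
\end{lemma}

\begin{proof}
Tensor products are derived. For a ring $A$ and an $A$-bimodule spectrum $M$, let $\DD(A;M)$ be the fibre of the Frobenius
\[\THH(A;M)\to\THH(A;M^{\otimes_Ap})^{tC_p}.\]
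This functor is exact in $M$, and it has the trace property $\DD(A;P\otimes_{A'}Q)\simeq\DD(A';Q\otimes_AP)$, see \cite{KMN23}. In particular, for a ring map $A\to A'$ and an $A'$-bimodule $M$,
\begin{equation}\label{eq:trace}
\DD(A;M)\simeq\DD(A';A'\otimes_AM).
\end{equation}

Let $k$ be the quotient of $\Omega$ by its Jacobson radical; it is a finite semisimple ring. The spectrum $\DD(k;k\otimes_{\FF_p}k)\simeq\DD(\FF_p;k)$ is a finite sum of copies of $\DD(\FF_p)$, so it is $(-3)$-truncated. Every finite $k$-bimodule $M$ is a summand of a finite sum of copies of $k\otimes_{\FF_p}k$. So $\DD(k;M)$ is $(-3)$-truncated as well.

The homotopy groups of $k\otimes_\Omega M$ are finite and lie in degrees $0,\dots,d$. By \eqref{eq:trace}, the spectrum $\DD(\Omega;M)$ is $(d-3)$-truncated. The bimodule $\Omega_U$ is an iterated extension of finite $k$-bimodules. Hence
\[\DD(\Omega_U;\Omega_U\otimes_\Omega\Omega_U)\simeq\DD(\Omega;\Omega_U)\]
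is $(d-3)$-truncated.

The fibre of $\Omega_U\otimes_\Omega\Omega_U\to\Omega_U$ has homotopy groups $\Omega_U\otimes_\kappa H_j(U,\kappa)$ for $1\le j\le d$, and these form pro-zero towers. As the range of degrees is bounded, sufficiently long transition maps between these fibres are null as maps of bimodules. The map $\DD(\Omega_U;\Omega_U\otimes_\Omega\Omega_U)\to\DD(\Omega_U)$ thus becomes an equivalence in the limit.
\end{proof}

Give $F[\G/U]$ the $\pi$-adic filtration, whose associated graded is $\Omega_U[t^{\pm1}]$. Put
\[X^*=\varprojlim_U\THH(F[\G/U]^*).\]
This is an $E^*$-module, where $e$ is the ramification index of $F$. The Tate construction commutes with limits of towers of connective spectra, and hence so does $\TC/p$. So $X^*$ is a filtered cyclotomic spectrum. It satisfies $(S_{d-2})$ by \eqref{eq:Laurent} and Lemma~\ref{lem:proSegal}. By Theorem~\ref{thm:periodicity}, the spectrum $\Phi(\TC(X^0))$ is $(d-2)$-truncated.

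By Proposition~\ref{prop:continuity} and nil-invariance, $\Kinf(\OO_F[\G/U])/p\simeq\Kinf(\Omega_U)/p$ is $(-2)$-truncated. Taking the limit of the sequences of Proposition~\ref{prop:log}, we see that the trace from continuous $K$-theory to $\TC(X^0)$ has $(-1)$-truncated fibre modulo $p$. Since $d\ge1$, part (iii) follows. \qed

\subsection{Reduced Whitehead groups}

\begin{lemma}\label{lem:SK1}
Let $A$ be a central simple algebra over a field $L$ of characteristic zero with $\operatorname{cd}_pL\le3$. If $\Phi(K(A))$ is $1$-truncated, then $\SK_1(A)$ has no $p$-torsion.
\end{lemma}

\begin{proof}
By hypothesis, $K_2(A;\QQ_p/\ZZ_p)$ embeds into $\pi_2(L_{K(1)}K(A);\QQ_p/\ZZ_p)$. In the spectral sequence \eqref{eq:descent}, only $H^0(L,\QQ_p/\ZZ_p(1))$ and $H^2(L,\QQ_p/\ZZ_p(2))$ contribute to the latter group.

Let $\xi\in\SK_1(A)$ have $p$-power order, and lift it to $x\in K_2(A;\QQ_p/\ZZ_p)$. The image of $x$ in $H^0$ is the reduced norm of $\xi$, which is trivial. So $x$ is represented by a class in $H^2(L,\QQ_p/\ZZ_p(2))$. This group is $K_2(L)\otimes\QQ_p/\ZZ_p$ by the Merkurjev--Suslin theorem.

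Over a field of characteristic zero and cohomological dimension at most $3$, the group $K_2$ is generated by norms from the finite extensions over which a given Severi--Brauer variety has a point \cite{ILA22}. Apply this to the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of $L$. By a transfer argument, our class is a sum of corestrictions of elements $z_i\in K_2(L_i)\otimes\QQ_p/\ZZ_p$, where the $L_i$ are finite splitting fields of $A$.

The transfer $K(L_i)\simeq K(A\otimes_LL_i)\to K(A)$ induces corestriction in \eqref{eq:descent}. By the embedding above, $x$ is the sum of the transfers of the $z_i$. Hence $x\in K_2(A)\otimes\QQ_p/\ZZ_p$, which means that $\xi$ is trivial.
\end{proof}

\begin{corollary}\label{cor:Suslin}
Let $L$ be as in Corollary~\ref{cor:skew} with $d\le3$, and let $L'/L$ be an algebraic extension with $\operatorname{cd}_pL'\le3$. Then $\SK_1(A)=1$ for every central simple $L'$-algebra $A$.
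\end{corollary}

\begin{proof}
The Brauer group of $L'$ is $p$-primary, and hence so is $\SK_1(A)$. Combine Corollary~\ref{cor:skew} with Lemma~\ref{lem:SK1}.
\end{proof}

For example, let $L$ be the completed strict henselisation of $\QQ(x,y,z)$ at the $p$-adic Gauss valuation, and let $L'=L\overline{\QQ}$. Then $L'$ has the Galois group of an algebraic extension of $\overline{\QQ}(x,y,z)$, so the corollary applies, although $\operatorname{cd}_pL=4$. The symbol algebras $(x,y)$ of degree $p^n$ are skew fields over $L'$, so the indices which occur are unbounded.

\begin{remark}
For $\G=H\rtimes\ZZ_p$, the centres of the skew fields $D_\chi$ are finite extensions of the field of fractions of $\ZZ_p[[T]]$, and have $p$-cohomological dimension $3$. By part (ii) of the main theorem and Lemma~\ref{lem:SK1}, the group $\SK_1(\Q(\G))$ has no $p$-torsion. Uniqueness in the main conjecture of Ritter and Weiss reduces to skew fields $D_\chi$ of $p$-power index \cite[Theorem~1A]{RW26}. It is therefore contained in the lowest degrees of part (ii).
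\end{remark}

\end{document}
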